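\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\HH}{\mathcal{H}'}

\begin{document}
\title[Effective Mordell and hyperelliptic Jacobians]{Effective Mordell and Hyperelliptic Jacobians with Good Reduction Everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin showed that an effective Shafarevich conjecture for hyperelliptic Jacobians of dimension $g$ would make Siegel's theorem effective for hyperelliptic curves of genus $g$. We show that it is enough to know, for any one $g\geq 2$, the hyperelliptic Jacobians with good reduction {\it everywhere}, and that these determine the {\it rational} points on hyperelliptic curves of {\it every} genus. We also prove a converse: effective Mordell for hyperelliptic curves is equivalent to effective Shafarevich for the Jacobians of hyperelliptic curves whose branch locus has a symmetry of order at least three.
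\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a nonsingular projective curve of genus at least two over a number field $k$. Two classical finiteness theorems apply to $C$. By Siegel's theorem, the set
\[
C(f,k,S)=\{P\in C(k)\mid f(P)\in \mathcal{O}_{k,S}\}
\]
is finite for every nonconstant $f\in k(C)$ and every finite set of places $S$. By Faltings' theorem \cite{Fal}, the set $C(k)$ itself is finite. Neither theorem is known to be effective, even in genus two. Linear forms in logarithms handle $C(f,k,S)$ for special functions $f$ (see \cite{Bilu}). Alp\"oge and Lawrence \cite{AL} have given an algorithm for $C(k)$ which terminates if the Hodge, Tate and Fontaine--Mazur conjectures hold. We are concerned with the following case. Throughout, hyperelliptic curves have genus at least two.

\begin{problem}
\label{mp}
Find an algorithm which computes $C(k)$ for every hyperelliptic curve $C$ over every number field $k$.
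\end{problem}

R\'emond \cite{Rem} deduced an effective form of Faltings' theorem from an effective form of the Shafarevich conjecture. One may ask how little of that conjecture is needed. All finite sets of places below contain the set $S_\infty$ of archimedean places. Following \cite{Lev}, we write $\HH(g,k,S)$ for the set of $k$-isomorphism classes of hyperelliptic curves of genus $g$ over $k$ whose Jacobian has good reduction outside $S$. This set is finite by \cite{Fal}. To compute it means to list a Weierstrass equation for each of its elements.

\begin{theorem}[Levin \cite{Lev}]
\label{levin}
Fix $g\geq 2$. If $\HH(g,k,S)$ is effectively computable for all $k$ and $S$, then so are the sets $C(f,k,S)$ for all hyperelliptic curves $C$ of genus $g$.
\end{theorem}

Our main result has a weaker hypothesis and a stronger conclusion. No primes of bad reduction are needed, integral points are replaced by rational points, and the genus of $C$ is unrelated to $g$.

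\begin{theorem}
\label{mt}
Fix $g\geq 2$. If $\HH(g,k,S_\infty)$ is effectively computable for every number field $k$, then $C(k)$ is effectively computable for every hyperelliptic curve $C$, of any genus, over every number field $k$.
\end{theorem}

The conclusion extends to all Galois covers of $\PP$ of genus at least two (Corollary \ref{galois}). Our second result identifies a part of the Shafarevich conjecture which is {\it equivalent} to Problem \ref{mp}. Let $\HH_3(g,k,S)\subset\HH(g,k,S)$ consist of the curves whose branch locus in $\PP(\kbar)$ is preserved by a M\"obius transformation of order at least three.

\begin{theorem}
\label{equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $C(k)$ is effectively computable for every hyperelliptic curve $C$ over every number field $k$.
\item[(b)] $\HH_3(g,k,S)$ is effectively computable for all $g\geq 2$, $k$ and $S$.
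\item[(c)] $\HH_3(6,k,S_\infty)$ is effectively computable for all $k$.
\end{enumerate}
\end{theorem}

These statements also imply an effective Shafarevich theorem for Jacobians of superelliptic curves (Theorem \ref{super}).

The closest earlier work concerns unramified correspondences. Bogomolov and Tschinkel \cite{BT} proved that every hyperelliptic curve has an \'etale cover which dominates $y^2=x^6-1$, and Poonen \cite{Poo} extended this to solvable Galois covers of $\PP$. Alp\"oge (\cite{Alp} and \cite[Ch.\ 8]{AlpT}) used this, together with an arithmetic triangle group, to reduce effective Mordell for such curves to a single family of abelian varieties. The case $g=2$ of Theorem \ref{mt} is essentially his observation, and we include it for completeness. Very recently, Buonerba \cite{Buo} proved that the \'etale covers of $y^2=x^6-1$ dominate every curve over $\Qbar$. Applied to the base of a complete family of hyperelliptic Jacobians, his theorem gives statement (a) under the full hypothesis of Theorem \ref{levin}. However, the fibers of a family which is complete in characteristic zero may still have toric reduction at finitely many primes. No extension of the ground field removes these primes from $S$. What is new here is the removal of $S$ in every genus $g\geq 3$, and the converse.

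The main ingredient is an explicit nonisotrivial family of hyperelliptic curves $X_s$, in each genus $g\geq 3$, such that $\Jac(X_s)$ has potentially good reduction at {\it every} prime for {\it every} algebraic value of $s$ at which $X_s$ is defined (Theorem \ref{family}). In genus three the family is
\[
y^2=z\left((z^2-s)^3+1\right),\qquad s^3\neq 1.
\]
Given a hyperelliptic curve $C$, we realize $s$ as a function on an \'etale cover of $C$ which is highly ramified over the singular values of the family. By the Chevalley--Weil theorem, all but a known finite set of points of $C(k)$ then give elements of $\HH(g,L,S_\infty)$ for one computable number field $L$. As in \cite{Lev}, a point is recovered from cross-ratios of Weierstrass points. The proofs of Theorems \ref{mt} and \ref{equiv} do not use \cite{Buo}.

These results are reductions, and Problem \ref{mp} itself remains open. We have also not been able to remove the restriction on the curve.

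\begin{problem}
Does the hypothesis of Theorem \ref{mt} imply that $C(k)$ is effectively computable for every curve $C$ of genus at least two?
\end{problem}

The answer is yes if every such curve has an \'etale cover dominating a hyperelliptic curve, which is a question of Bogomolov and Tschinkel (see \cite[\S 1]{BT}).

\section{Unramified correspondences}

In this section curves are nonsingular, projective, connected and defined over $\Qbar$. We write $e_\phi(P)$ for the ramification index of a morphism $\phi$ at $P$, and $\mu_n$ for the group of $n$th roots of unity.

\begin{definition}
A {\it weight} on a curve $V$ is a function $w:V(\Qbar)\to\Z_{>0}$ which equals $1$ at all but finitely many points. We write $C\Rightarrow (V,w)$ if there are a finite \'etale cover $Y\to C$ and a nonconstant morphism $t:Y\to V$ such that $w(t(P))$ divides $e_t(P)$ for all $P\in Y$. If $w=1$ we write $C\Rightarrow V$. The symbol $(p,q,r)$ denotes $\PP$ with weights $p,q,r$ at $0,1,\infty$.
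\end{definition}

Weights which are not mentioned are equal to $1$.

\begin{lemma}
\label{rules}
Let $\phi:V\to V'$ be a nonconstant morphism, and let $w$ and $w'$ be weights on $V$ and $V'$.
\begin{enumerate}
\item If $C\Rightarrow(V,w)$ and $w'(\phi(a))\mid e_\phi(a)w(a)$ for all $a\in V$, then $C\Rightarrow (V',w')$.
\item If $C\Rightarrow(V',w')$ and $e_\phi(a)w(a)\mid w'(\phi(a))$ for all $a\in V$, then $C\Rightarrow (V,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compose with $\phi$. For (2), let $t:Y\to V'$ be as in the definition, and let $Y'$ be a component of the normalization of $Y\times_{V'}V$. Consider a point of $Y'$ above $(P,a)$. Since $e_\phi(a)$ divides $e_t(P)$, Abhyankar's lemma shows that $Y'\to Y$ is unramified at this point. The index of $Y'\to V$ there is $e_t(P)/e_\phi(a)$, which is a multiple of $w(a)$.
\end{proof}

We refer to (1) as pushing forward and to (2) as pulling back. Our starting point is the following result.

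\begin{theorem}[Bogomolov, Tschinkel \cite{BT}]
\label{tBT}
Let $C_0$ be the curve $y^6=z(1-z)$. Then $C\Rightarrow C_0$ for every hyperelliptic curve $C$.
\end{theorem}

The next lemma is also known \cite{BT2,BQ}. We give a short proof by the method of those papers.

\begin{lemma}
\label{23}
If $C$ is hyperelliptic and $q=2^a3^b$ with $a,b\geq 1$, then $C\Rightarrow(q,q,q)$.
\end{lemma}

\begin{proof}
The function $z$ on $C_0$ shows that $C\Rightarrow(6,6,3)$. Pulling back by $x\mapsto x^3$ gives weight $6$ at the three points of $\mu_3$, so $C\Rightarrow(6,6,6)$. Now suppose that $C\Rightarrow(q,q,q)$ with $6\mid q$. It suffices to obtain the same statement for $2q$ and for $3q$.

Pull back by $x\mapsto x^6$ to get weight $q$ on $\mu_6$. Let $E\to\PP$ be the double cover branched at four points of $\mu_6$, and take as the origin of $E$ a point $O$ above a fifth. Pulling back to $E$ gives weight $q$ at $O$, and pulling back by $[2]$ gives weight $q$ on $E[2]$. Pushing forward to $E/\{\pm1\}$ gives weight $2q$ at four points. Hence $C\Rightarrow(2q,2q,2q)$.

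Let $E_0$ be the elliptic curve $y^2=x^3-1$. The function $x^3$ on $E_0$ has indices $3,2,6$ above $0,1,\infty$ and is unramified elsewhere. Pulling back $(2q,2q,2q)$ by it gives weight $q$ at the point $(1,0)$, which we move to the origin by a translation. Let $\omega$ be an automorphism of $E_0$ of order three fixing the origin. Pulling back by the isogeny $1-\omega$ gives weight $q$ at the three fixed points of $\omega$. Pushing forward to $E_0/\langle\omega\rangle\cong\PP$ gives $C\Rightarrow(3q,3q,3q)$.
\end{proof}

\begin{corollary}
\label{cover}
Let $C$ be hyperelliptic and let $M=2\cdot 3^n$ with $n\geq 1$. There are a finite \'etale cover $Y\to C$ and a nonconstant $s\in\Qbar(Y)$ such that $s-\xi$ is an eighth power in $\Qbar(Y)$ for every $\xi\in\mu_M\cup\{0\}$.
\end{corollary}

\begin{proof}
Pull back $(8M,8M,8M)$ by $x\mapsto x^M$ to get weight $8$ on $\mu_M\cup\{0,\infty\}$. This gives a function $s$ on an \'etale cover of $C$ such that the divisor of each $s-\xi$ is divisible by $8$. Adjoining eighth roots of these functions gives a further \'etale cover.
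\end{proof}

For a number field $L$ and a finite set of places $T$, let $L_{T,d}$ be the compositum of all extensions of $L$ of degree at most $d$ which are unramified outside $T$. It is a computable number field by the Hermite--Minkowski theorem. We will use the Chevalley--Weil theorem in the following effective form (see \cite{BSS}).

\begin{lemma}
\label{CW}
Let $C$ be defined over a number field $k$ and let $\pi:Y\to C$ be a finite \'etale cover. One can compute a number field $L\supset k$, over which $Y$ and $\pi$ are defined, such that $\pi^{-1}(C(k))\subset Y(L)$.
\end{lemma}

Covers and functions as above can be found by enumeration once they are known to exist. In particular, if $C\Rightarrow V$ and $V(L)$ is computable for all number fields $L$ over which $V$ is defined, then $C(k)$ is computable.

\section{Potentially good reduction}

Let $K$ be a finite extension of $\Q_p$, with normalized valuation $\ord$, and let $X$ be a curve over $K$ of genus at least two. We recall three facts about semistable models.
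\begin{enumerate}
\item[(S1)] The curve $X$ has a semistable model over $\mathcal{O}_K$ if and only if $\Jac(X)$ has semistable reduction \cite[Th.\ 2.4]{DM}. In that case, $\Jac(X)$ has good reduction if and only if the dual graph of the geometric special fiber is a tree \cite[\S 9.2, \S 9.7]{BLR}.
\item[(S2)] The quotient of a semistable model by a finite group of automorphisms is semistable, and smooth points map to smooth points. Suppose that the stabilizer of a split node $uv=\pi^e$ has order $m$ and does not interchange the two branches. Then the image is a node of thickness $me$ \cite[Prop.\ 10.3.48]{Liu}. The order of the group may be divisible by $p$.
\item[(S3)] The points of the generic fiber which reduce to a given node form an open annulus \cite[\S 2]{BL}.
\end{enumerate}

For odd $p$, the next theorem follows from the results of \cite{DDMM}. The essential case for us is $p=2$.

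\begin{theorem}
\label{pgr}
Let $N\geq 2$ be a power of $2$ and let $B\subset K^*$ be a finite set with $|B|\geq 2$. Suppose that every disc in $\Cp$ which meets $B$ and does not contain $0$ contains an odd number of points of $B$. Let $X$ be the curve
\[
y^2=z\prod_{b\in B}(z^N-b).
\]
\begin{enumerate}
\item $\Jac(X)$ has potentially good reduction.
\item Suppose also that $p$ is odd, that $2N\mid\ord b$ for all $b\in B$, and that $\ord(b-b')$ is even for all distinct $b,b'\in B$. Then $\Jac(X)$ has good reduction over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) we may enlarge $K$. Let $\zeta$ be a primitive $2N$th root of unity. The automorphism $(z,y)\mapsto(\zeta^2z,\zeta y)$ generates a cyclic group $G$ of order $2N$. Its element of order two is the hyperelliptic involution $\iota$. Since $2N$ is a power of $2$, every nontrivial subgroup of $G$ contains $\iota$. The quotient $X/G$ is the line with coordinate $u=z^N$, and $X\to X/G$ is the Kummer cover
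\[
y^{2N}=F(u),\qquad F(u)=u\prod_{b\in B}(u-b)^N.
\]
The function $F$ has odd order at $0$ and at $\infty$, and order $N$ at each point of $B$. These points are exactly the branch points of the cover.

Take the stable model of $X$ and, after enlarging $K$, subdivide each edge of its dual graph at the midpoint. This gives a semistable model $\mathcal{X}$ on which $G$ acts without interchanging the branches of any node. Let $\Gamma$ be its dual graph. By (S2), $\Gamma/\langle\iota\rangle$ is the dual graph of a semistable model of $\PP$, so it is a tree. The subgraph of $\Gamma$ fixed by $\iota$ embeds in this tree, and therefore contains no cycle. By (S1), it remains to show that an edge $e$ which is not fixed by $\iota$ lies on no cycle.

The stabilizer of such an edge in $G$ is trivial. We work with analytic curves over $\Cp$. Let $U\subset\PP$ be the open annulus attached to the image of the node $e$ in $\mathcal{X}/G$. Its preimage in $X$ is the disjoint union of the $2N$ annuli attached to the translates of $e$, so each of these maps isomorphically to $U$. Thus $U$ contains no branch point, and $F$ is the $2N$th power of an invertible analytic function on $U$.

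The complement of $U$ in $\PP$ consists of two closed discs $D_1$ and $D_2$, where we take $\infty\in D_2$. The number of zeros of $F$ in $D_1$, counted with multiplicity, is the slope of $\log|F|$ along $U$. It is therefore divisible by $2N$. In particular it is even, so $0\notin D_1$. Then $2N$ divides $N|B\cap D_1|$, so $|B\cap D_1|$ is even. By hypothesis, $B\cap D_1$ is empty.

The cover $X\to\PP$ is thus \'etale over the open disc $D_1\cup U$ and trivial over $U$. Gluing it along $U$ to the trivial cover of $U\cup D_2$, we obtain a finite \'etale cover of the analytic projective line over $\Cp$. By rigid GAGA this cover is algebraic, and hence trivial. So the preimage of $D_1\cup U$ in $X$ is a disjoint union of $2N$ open discs. One of them is the union of the annulus attached to $e$ and a copy of $D_1$. Removing this annulus separates that copy of $D_1$ from the rest of $X$. Hence removing $e$ disconnects $\Gamma$, which proves (1).

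For (2), the roots of $z\prod(z^N-b)$ generate an unramified extension of $K$. Good reduction can be checked after such an extension, so we may assume that the roots lie in $K$. Every nonzero root has even valuation. We claim that $\ord(\beta-\beta')$ is even for any two distinct roots. This is clear if $\ord\beta\neq\ord\beta'$ or if $\beta^N=\beta'^N$. Otherwise, let $e=\ord\beta=\ord\beta'$. In the product
\[
\beta^N-\beta'^N=\prod_{\xi\in\mu_N}(\beta-\xi\beta')
\]
all factors but at most one have valuation $e$, because $p\nmid N$. Both $e$ and the valuation of the product are even, so the claim follows.

We now apply the semistability criterion of \cite[Th.\ 7.1]{DDMM}. For $p$ odd and a monic polynomial $h$ with set of roots $R\subset K$, it shows that $y^2=h(z)$ is semistable provided that
\[
\sum_{\gamma\in R}\min\{\ord(\beta-\gamma),\ord(\beta-\beta')\}
\]
is even for all distinct $\beta,\beta'\in R$. In our case every term is even. So $\Jac(X)$ is semistable, and by (1) it has good reduction.
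\end{proof}

The following lemma turns potentially good reduction into good reduction over a fixed field.

\begin{lemma}
\label{field}
Let $T$ be a finite set of places of a number field $L$ containing the places above $2$ and $3$, and let $d=|\GL_{2g}(\Z/12\Z)|$. Let $J$ be an abelian variety of dimension $g$ over $L$ with good reduction outside $T$ and potentially good reduction everywhere. Then $J$ has good reduction everywhere over $L_{T,d}$.
\end{lemma}

\begin{proof}
The field $L(J[12])$ is unramified outside $T$ by \cite[Th.\ 1]{ST}, so it lies in $L_{T,d}$. An abelian variety with potentially good reduction has good reduction once its $n$-torsion is rational for some $n\geq 3$ prime to the residue characteristic \cite[\S 2]{ST}. At each place we can take $n=3$ or $n=4$.
\end{proof}

\section{Some explicit families}
\label{sfam}

We now look for moving sets $B$ which satisfy the hypothesis of Theorem \ref{pgr} at all primes at once.

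\begin{definition}
A finite set $A\subset\Qbar$ is {\it everywhere odd} if, for every prime $p$ and every embedding $\Qbar\subset\Cp$, each disc which meets $A$ contains an odd number of points of $A$.
\end{definition}

For each $j\geq 1$, fix a root of unity $\zeta_j$ of order $3^j$. For $r\geq 0$, put
\[
A_r=\{1,\zeta_1,\zeta_1^{-1},\ldots,\zeta_r,\zeta_r^{-1}\},\qquad A_r'=A_r\cup\{0,-\zeta_{r+1}\}.
\]
These sets have $2r+1$ and $2r+3$ elements.

\begin{lemma}
\label{odd}
The sets $A_r$ and $A_r'$ are everywhere odd.
\end{lemma}

\begin{proof}
If $p\neq 3$, distinct points of $A_r$ are at distance $1$, so a disc which meets $A_r$ contains one or all of its points. If $p=3$, a disc which meets $\mu_{3^r}$ meets it in a coset of $\mu_{3^i}$ for some $i\leq r$. The subgroup $\mu_{3^i}$ contains $2i+1$ points of $A_r$. Any other coset contains at most one, since the order of the quotient of two distinct elements of $A_r$ is the larger of their orders. So $A_r$ is everywhere odd.

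For $a\in A_r$, the order of $-\zeta_{r+1}/a$ is $2\cdot 3^{r+1}$. This is not a prime power, so $a+\zeta_{r+1}$ is a unit. Hence, for every $p$, each of $0$ and $-\zeta_{r+1}$ is at distance $1$ from all other points of $A_r'$. A disc containing one of these two points therefore contains one or all of the points of $A_r'$. Any other disc has the same intersection with $A'_r$ as with $A_r$.
\end{proof}

Let $n\geq 3$ and $M=2\cdot 3^n$, and let $\rho$ be a primitive sixth root of unity. Note that $1-\rho$ is a unit. For $s\in\Qbar\setminus(\mu_M\cup\{0\})$, define a set $B_s\subset\Qbar^*$ of $n$ elements by
\[
B_s=
\begin{cases}
\{s-a\mid a\in A_r\} & \text{if $n=2r+1$},\\[1ex]
\{1\}\cup\left\{\dfrac{a-s}{a-\rho s}\ \Big|\ a\in A_r'\right\} & \text{if $n=2r+4$}.
\end{cases}
\]
For $N\in\{2,4\}$, let $X_s$ be the hyperelliptic curve
\begin{equation}
\label{Xs}
X_s:\quad y^2=z\prod_{b\in B_s}(z^N-b).
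\end{equation}
It has genus $Nn/2$. Taking $N=2$ gives every genus $g=n\geq 3$.

\begin{theorem}
\label{family}
Let $L$ be a number field containing $\mu_M$, and let $s\in L\setminus(\mu_M\cup\{0\})$.
\begin{enumerate}
\item $\Jac(X_s)$ has potentially good reduction at every finite place of $L$. For odd $n$, this holds for every $s\in L\setminus A_r$.
\item If $s-\xi$ is an eighth power in $L$ for all $\xi\in\mu_M\cup\{0\}$, then $\Jac(X_s)$ has good reduction at every finite place not dividing $6$.
\item Given a hyperelliptic curve $X$, one can compute a finite set containing every $s$ for which $X_s\cong X$ over $\Qbar$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) we check the hypothesis of Theorem \ref{pgr}. If $n$ is odd, it follows at once from Lemma \ref{odd}. Let $n$ be even. Then $B_s$ is the image of $A_r'\cup\{\infty\}$ under the M\"obius transformation $\psi(x)=(x-s)/(x-\rho s)$. Let $D\subset\Cp$ be a disc not containing $0$. The set $\psi^{-1}(D)$ contains neither $s$ nor $\rho s$, and it is either a disc in $\Cp$ or the complement in $\PP$ of such a disc $D'$. In the first case, Lemma \ref{odd} shows that $D\cap B_s$ is empty or has odd cardinality. In the second case, $D'$ contains $s$ and $\rho s$. Since $|s-\rho s|=|s|$, it also contains the point $0$ of $A_r'$. So $|D'\cap A_r'|$ is odd, and hence so is $|D\cap B_s|=n-|D'\cap A_r'|$.

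For (2), let $v\nmid 6$. Differences of distinct elements of $\mu_M\cup\{0\}$ are units at $v$. When $n$ is even we have $a-\rho s=-\rho(s-\rho^{-1}a)$ and
\[
\psi(a)-\psi(a')=\frac{(1-\rho)(a-a')s}{(a-\rho s)(a'-\rho s)},\qquad
\psi(a)-1=\frac{(\rho-1)s}{a-\rho s}.
\]
So for either parity of $n$, each element of $B_s$, and each difference of two distinct elements, is a $v$-unit times a product of integral powers of the numbers $s-\xi$. Its valuation is divisible by $8$, and Theorem \ref{pgr}(2) applies.

For (3), we use the cross-ratio
\[
\CR(a_1,a_2,a_3,a_4)=\frac{(a_1-a_3)(a_2-a_4)}{(a_2-a_3)(a_1-a_4)}.
\]
Let $\Lambda$ be the finite set of $N$th powers of cross-ratios of four distinct branch points of $X$. The branch points of $X_s$ are $0$, $\infty$ and the $N$th roots of the elements of $B_s$, and $\CR(\beta,\beta',0,\infty)=\beta/\beta'$. So if $X_s\cong X$, then $b/b'\in\Lambda$ for all distinct $b,b'\in B_s$. In particular $\Lambda$ contains $(s-1)/(s-\zeta_1)$ if $n$ is odd, and $(1-s)/(1-\rho s)$ if $n$ is even. Each element of $\Lambda$ gives at most one value of $s$.
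\end{proof}

\begin{corollary}
\label{cormain}
Let $n\geq 3$, $N\in\{2,4\}$ and $g=Nn/2$. Let $C$ be a hyperelliptic curve over a number field $k$. One can compute a number field $L'$ such that $C(k)$ is computable from any finite list of hyperelliptic curves which includes all the curves \eqref{Xs} belonging to $\HH(g,L',S_\infty)$.
\end{corollary}

\begin{proof}
Let $\pi:Y\to C$ and $s$ be as in Corollary \ref{cover}. By Lemma \ref{CW}, we can compute a number field $L$ with $\pi^{-1}(C(k))\subset Y(L)$. We enlarge $L$ so that it contains $\mu_M$ and so that the eighth roots of the functions $s-\xi$ are defined over $L$. Let $T$ consist of the archimedean places and the places dividing $6$, and let $L'=L_{T,d}$ be the field of Lemma \ref{field}.

Let $P\in C(k)$ and $Q\in\pi^{-1}(P)$. Suppose that $s(Q)\notin\mu_M\cup\{0,\infty\}$. Then each $s(Q)-\xi$ is an eighth power in $L^*$. By Theorem \ref{family} and Lemma \ref{field}, the curve $X_{s(Q)}$ belongs to $\HH(g,L',S_\infty)$, so it occurs in the given list. By Theorem \ref{family}(3), we can therefore compute a finite set $\Sigma\subset\PP(\Qbar)$, containing $\mu_M\cup\{0,\infty\}$, such that $s(Q)\in\Sigma$ in all cases. Then $C(k)$ is the set of $k$-rational points in the finite set $\pi(s^{-1}(\Sigma))$.
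\end{proof}

\section{Main Theorem}

\begin{proof}[Proof of Theorem \ref{mt}]
For $g\geq 3$, apply Corollary \ref{cormain} with $N=2$ and $n=g$.

For $g=2$ we follow the idea of \cite{Alp,AlpT} and replace \eqref{Xs} by a Shimura curve. Let $\mathcal{O}$ be a maximal order in the quaternion algebra over $\Q$ of discriminant $6$. Let $V$ be a geometric component of the moduli space of principally polarized abelian surfaces with quaternionic multiplication by $\mathcal{O}$ and full level $5$ structure (see \cite[Ch.\ 43]{Voi}). It is a projective curve over a number field, and it carries a nonisotrivial principally polarized abelian scheme $\mathcal{J}\to V$.

The curve $V$ is uniformized by a torsion-free subgroup of finite index in the Fuchsian group given by the normalizer of $\mathcal{O}$. The latter is the triangle group of signature $(2,4,6)$ \cite[\S 3.1]{Elk}. So there is a morphism $V\to\PP$ with indices $2,4,6$ above $0,1,\infty$ and no other ramification. By Lemma \ref{23} with $q=12$ and Lemma \ref{rules}(2), we have $C\Rightarrow V$. It is therefore enough to compute $V(L)$ for each number field $L$ over which $V$ and $\mathcal{J}$ are defined.

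Since $V$ is projective, spreading out $\mathcal{J}\to V$ gives a finite set of rational primes outside which every fiber $\mathcal{J}_Q$ has good reduction. Every fiber also has potentially good reduction everywhere. Otherwise the division algebra $\mathcal{O}\otimes\Q$ would act on the rational character group of the toric part of a semistable reduction. This is impossible, as that vector space would have dimension $1$ or $2$.

A very general complex fiber is simple. So, outside a finite set $V_0\subset V$, the fiber $\mathcal{J}_Q$ is geometrically the Jacobian of a curve of genus two. For $Q\in V(L)\setminus V_0$, it is then the Jacobian of such a curve $X_Q$ over $L$ \cite{Ser}. Some absolute Igusa invariant of $X_Q$ defines a nonconstant regular function $j$ on $V\setminus V_0$. The curve $V$, the set $V_0$, the function $j$ and the finite set of primes do not depend on $C$ or $L$, so they are fixed data of the algorithm.

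By Lemma \ref{field}, there is a computable field $L'$ such that all the curves $X_Q$ lie in $\HH(2,L',S_\infty)$. This set leaves finitely many explicit possibilities for $j(Q)$, and so determines $V(L)$.
\end{proof}

\begin{corollary}
\label{galois}
Under the hypothesis of Theorem \ref{mt}, $C(k)$ is effectively computable for every curve $C$ of genus at least two over a number field $k$ which is a Galois cover of $\PP$ over $\kbar$.
\end{corollary}

\begin{proof}
Such a curve has an \'etale cover which dominates $y^2=x^6-1$. This is due to Poonen \cite{Poo} when the Galois group is solvable, and to Buonerba \cite{Buo} in general. Now use Theorem \ref{mt} and the remark after Lemma \ref{CW}.
\end{proof}

\section{A converse}

In this section we pass from Jacobians with good reduction back to rational points. The link is a divisibility property of cross-ratios, to which we apply descent as in \cite{DG}. For $m=2$ and odd $p$, this property can also be read off from \cite{DDMM}; compare the conditions on binary forms in \cite[\S 6]{Lev}.

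\begin{lemma}
\label{depth}
Let $X$ be a curve of genus at least two over a finite extension $K$ of $\Q_p$, and suppose that $\Jac(X)$ has good reduction. Let $G$ be a group of $K$-automorphisms of $X$ of order $m$ with $X/G=\PP$. Let $P_1,\ldots,P_4\in X(K)$ be distinct points fixed by $G$, with images $a_1,\ldots,a_4$. Then $m$ divides $\ord\CR(a_1,a_2,a_3,a_4)$.
\end{lemma}

\begin{proof}
By (S1), the pointed curve $(X;P_1,\ldots,P_4)$ has a stable model $\mathcal{X}$ over $\mathcal{O}_K$, and its dual graph is a tree. After an unramified extension, all its nodes are rational and split. The group $G$ acts on $\mathcal{X}$ and fixes the vertices to which the $P_i$ specialize. Hence it fixes every vertex and edge of the subtree $\Gamma_0$ spanned by these vertices.

By (S2), $\mathcal{X}/G$ is a semistable model of $\PP$ on which the $a_i$ specialize to distinct smooth points. The subtree which they span is the isomorphic image of $\Gamma_0$, and each of its edges has thickness divisible by $m$. Up to sign, $\ord\CR(a_1,a_2,a_3,a_4)$ is the total thickness of the edges common to the path from $a_1$ to $a_2$ and the path from $a_3$ to $a_4$.
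\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Clearly (b) implies (c). For $N=4$ and $n=3$, the curves \eqref{Xs} have genus $6$ and their branch loci are preserved by $z\mapsto iz$. So (c) implies (a) by Corollary \ref{cormain}.

Assume (a), and fix $g$, $k$ and $S$. For $X\in\HH(g,k,S)$, the Weierstrass points of $X$ are rational over $k(\Jac(X)[2])$. This field has bounded degree and is unramified outside $S$ and $2$. So we can compute a number field $L$ over which the Weierstrass points of all such $X$ are rational, and which contains $\mu_N$ for all $N\leq 2g+2$. Let $T$ consist of the places of $L$ above $S$ and above the primes at most $2g+2$.

Let $X\in\HH_3(g,k,S)$, and let $R$ be its branch locus. It is preserved by a M\"obius transformation of some order $N$ with $3\leq N\leq 2g+2$. Choose a coordinate in which this transformation is multiplication by a primitive $N$th root of unity $\zeta$, and in which $1\in R$. Then $\mu_N\subset R$. Since $N\geq 3$, the new coordinate is defined over $L$, and so $R\subset\PP(L)$.

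Let $x\in R\setminus(\mu_N\cup\{0,\infty\})$ and let $v\notin T$. We claim that $\ord_vx$ and $\ord_v(x^N-1)$ are even. If $\ord_vx\neq 0$, then
\[
\ord_v\CR(x,1,\zeta x,\zeta)=\ord_v\frac{(1-\zeta)^2x}{(1-\zeta x)(x-\zeta)}=|\ord_vx|.
\]
So $\ord_vx$ is even by Lemma \ref{depth}, and $\ord_v(x^N-1)$ is $0$ or $N\ord_vx$. Suppose instead that $\ord_vx=0$ and $\ord_v(x^N-1)>0$. Then $x$ is congruent to exactly one $\xi\in\mu_N$, and
\[
\ord_v(x^N-1)=\ord_v(x-\xi)=\ord_v\CR(x,\zeta\xi,\xi,\zeta^2\xi).
\]
This is even by Lemma \ref{depth}, which proves the claim.

It follows that $(\sqrt{x},\sqrt{x^N-1})$ is an $L_{T,2}$-rational point of the hyperelliptic curve $y^2=w^{2N}-1$, which has genus $N-1\geq 2$. By (a), $x$ lies in a computable finite set. Hence $R$ lies in a computable finite collection.

It remains to pass to $k$-isomorphism classes. Let $h_R$ be the monic separable polynomial whose roots are the finite points of $R$. Over $L$, the curve $X$ is given by $y^2=ch_R(x)$ for some $c\in L^*$. Enlarge $T$ so that the finitely many curves $y^2=h_R(x)$ have good reduction outside $T$. By \cite[Th.\ 1]{ST}, the extension $L(\sqrt{c})/L$ is then unramified outside $T$. So $X$ becomes isomorphic to $y^2=h_R(x)$ over the Galois closure $L''$ of $L_{T,2}$ over $k$. Each of these curves has finitely many descent data for $L''/k$, and they can be listed. This gives a finite list of curves over $k$ containing $\HH_3(g,k,S)$. Membership in $\HH_3(g,k,S)$ is decidable: by (S1), the reduction of the Jacobian can be read from the minimal regular models at the finitely many primes where a given equation is singular. This proves (b).
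\end{proof}

For cyclic covers of degree at least four, no extra symmetry is needed.

\begin{theorem}
\label{super}
Assume statement {\rm (a)} of Theorem \ref{equiv}. Let $m,d\geq 4$, where either $m\mid d$ or $\gcd(m,d)=1$. Given $k$ and $S$, one can compute a finite list containing, up to $\kbar$-isomorphism, every curve
\[
X:\ y^m=h(x),\qquad h\in k[x]\text{ separable of degree }d,
\]
whose Jacobian has good reduction outside $S$.
\end{theorem}

\begin{proof}
We can compute a number field $L\supset k(\mu_m)$ over which $\Jac(X)[m]$ is rational for all such $X$. Let $T$ consist of the places of $L$ above $S$ and those dividing $m$.

We first show that the points $P_1,\ldots,P_d$ of $X$ above the roots of $h$ are $L$-rational. Let $\sigma\in\Gal(\kbar/L)$ and $i\neq j$. The class of $P_i-P_j$ is $m$-torsion, so the divisor
\[
D=P_i-P_j-\sigma P_i+\sigma P_j
\]
is principal. It is invariant under the action of $\mu_m$ on $y$, so it is the divisor of a function $y^lr(x)$ with $r\in\kbar(x)$. Thus the coefficients of $D$ at $P_1,\ldots,P_d$ are all congruent modulo $m$. The support of $D$ cannot have four points, since $1\not\equiv-1\pmod m$. So some coefficient is zero, and all are divisible by $m$. As they are at most $2$ in absolute value, $D=0$. Hence $\sigma P_i=P_i$.

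If $m\mid d$, there are no other ramification points of $x$. If $\gcd(m,d)=1$, there is exactly one, lying above $\infty$, and it is $k$-rational. So all ramification points are $L$-rational and fixed by $\mu_m$. Let $\lambda$ be a cross-ratio of four branch points. Then $1-\lambda$ is another, and by Lemma \ref{depth} both have valuation divisible by $m$ outside $T$. Hence $\lambda=U^m$ for some $L_{T,m}$-rational point $(U,W)$ of the Fermat curve $F_m:U^m+W^m=1$.

If $m\geq 5$, the map $(U,W)\mapsto(UW,U^m-W^m)$ sends $F_m$ onto the hyperelliptic curve $y^2=1-4x^m$. If $m=4$, the function $U^4$ shows that $F_4\Rightarrow(4,4,4)$. On the genus two curve $V:y^2=x^5-x$, the function $(x^2+1)^2/(4x^2)$ has index $4$ above $0,1,\infty$ and is unramified elsewhere. So $F_4\Rightarrow V$ by Lemma \ref{rules}(2). In either case, (a) allows us to compute $F_m(L_{T,m})$. This leaves finitely many explicit possibilities for the cross-ratios of the branch points, and hence for $X$ over $\kbar$.
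\end{proof}

\end{document}
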